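# Eliminating exotic quantifiers from real computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser and Cucker extended the polynomial hierarchy of Blum–Shub–Smale machines by an infinitesimal quantifier and two generic quantifiers. They did so to classify topological problems that seemed to fit no standard class. We show that, above the first level, these quantifiers define no new classes on real inputs: every prefix with $k\ge 2$ alternating blocks defines exactly $\Sigma^k_{\mathbb R}$ or $\Pi^k_{\mathbb R}$. Every language defined by a prefix with one block is decidable with logarithmically many queries to $\mathsf{NP}_{\mathbb R}$. On Boolean inputs the first level collapses as well. As an application, we determine the complexity of deciding whether an arbitrary semialgebraic set is closed, open, compact, or locally closed.

**Keywords:** Blum–Shub–Smale machines, polynomial hierarchy, exotic quantifiers, semialgebraic sets.

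## 1 Introduction

*The polynomial hierarchy over the reals* consists of the languages $L$ of finite strings of reals that have a definition
$$x\in L\iff Q_1y_1\ldots Q_\ell y_\ell\;\,(x,y_1,\dots,y_\ell)\in B.\tag{1}$$
Here each $Q_i$ is $\exists$ or $\forall$, each $y_i$ is a tuple of polynomially many reals, and $B$ is decided in polynomial time by a *Blum–Shub–Smale machine* (BSS machine) [2, 3]. The first level is $\mathsf{NP}_{\mathbb R}$. Its standard complete problem, 4-FEAS, asks whether a polynomial of degree at most four has a real zero. Restricting to Boolean inputs and to the machine constants $0$ and $1$ yields the class $\exists\mathbb R$ and the hierarchy above it [18, 19]. This Boolean hierarchy was recently placed inside the counting hierarchy [16].

Several basic questions about semialgebraic sets have resisted classification in the hierarchy. Examples are whether a set is bounded and whether a point lies in its closure. Bürgisser and Cucker [7] therefore admitted three *exotic quantifiers* in (1): $\mathsf H$ ("for all sufficiently small positive values"), $\exists^*$ ("for a nonempty open set of values"), and $\forall^*$ ("for a dense set of values"). They proved many problems complete for the resulting classes, and reported that all attempts to classify these problems by the standard classes had failed. Whether the exotic classes really are new was left open.

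Some inclusions are known. Koiran's method [15] simulates a generic quantifier by a standard one, and an $\mathsf H$ between $\exists$ and $\forall$ is absorbed by its neighbours. Elsewhere, unfolding $\mathsf H$ costs alternations. Later progress has concerned Boolean inputs. In that setting a leading $\mathsf H$ can be removed [7], and $\forall^*\exists$ has the power of $\forall\exists$ by the work of Jungeblut, Kleist, and Miltzow [12] and Schaefer and Štefankovič [19]. Junginger [13] studies the Boolean hierarchy with all three exotic quantifiers, and Meijer et al. [17] give complete problems with compact quantifier ranges. The usual device in this setting is to replace an infinitesimal by a doubly exponentially small constant. It fails for real inputs, since no constant is small enough for all inputs of a given length.

We start from an idea of Hannula, Kontinen, Van den Bussche, and Virtema [11]. They showed that formulae with non-strict inequalities and quantifiers guarded by a compact interval define closed sets, and used this to *separate* two classes of real computation. We use the same property to *collapse* classes. Closedness lets us move an infinitesimal quantifier across a standard one, and continuity then lets us certify that a number is small enough.

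***Our contribution.*** We prove that every exotic prefix with $k\ge2$ alternating blocks defines $\Sigma^k_{\mathbb R}$ or $\Pi^k_{\mathbb R}$ (Theorem 5.2). For one block we prove a collapse up to Turing reductions: these classes lie in $\mathsf P_{\mathbb R}^{\mathsf{NP}_{\mathbb R}[\log]}$ (Theorem 5.3). We do not decide whether they equal $\mathsf{NP}_{\mathbb R}$ or $\mathsf{coNP}_{\mathbb R}$. On Boolean inputs we obtain equality at every level (Theorem 5.4). This includes prefixes such as $\forall\mathsf H\forall$, for which we know of no earlier treatment. Finally, we classify closedness and compactness of arbitrary semialgebraic sets (Theorem 6.1); the earlier classification covers basic sets [7, 20]. Table 1 lists some instances of our results.

| Prefix | Bound from unfolding the quantifiers | This paper |
|---|---|---|
| $\forall^*\exists$ | $\subseteq\Pi^2_{\mathbb R}$ | $=\Pi^2_{\mathbb R}$ |
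| $\mathsf H\exists\forall$ | $\subseteq\Pi^3_{\mathbb R}$ | $=\Sigma^2_{\mathbb R}$ |
| $\exists\mathsf H\exists\forall$ | $\subseteq\Sigma^4_{\mathbb R}$ | $=\Sigma^2_{\mathbb R}$ |
| $\mathsf H\exists$ | $\subseteq\Pi^2_{\mathbb R}$ | $\subseteq\mathsf P_{\mathbb R}^{\mathsf{NP}_{\mathbb R}[\log]}$ |
| $\exists\mathsf H\exists$ | $\subseteq\Sigma^3_{\mathbb R}$ | same class as $\mathsf H\exists$ |

*Table 1. Some exotic classes. All inputs are strings of reals.*

***Structure of the paper.*** Section 2 fixes notation and collects facts about infinitesimals. Section 3 translates exotic formulae into a guarded normal form. Section 4 shows that the value of a guarded term lies in a finite, existentially definable set. Section 5 derives the collapses, Section 6 applies them to topological problems, and Section 7 lists open problems.

## 2 Preliminaries

Formulae are first-order formulae of real arithmetic with integer coefficients. An *arithmetic term* is built from variables and integers by $+,-,\times$. Letters such as $a,x,y$ may denote tuples. We write $I$ for a cube $[-1,1]^r$ whose dimension is given by the context, and $\overline S$ for the Euclidean closure of $S$. The *norm* $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients.

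### 2.1 Semialgebraic sets

We use the following standard facts [4, 9].

- Sets defined by formulae with real parameters are semialgebraic. A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals.
- If $S\neq\emptyset$ is semialgebraic, then $\dim(\overline S\setminus S)<\dim S$, where $\dim\emptyset=-1$.
- A semialgebraic subset of $\mathbb R^n\times\mathbb R^m$ with finite fibres over $\mathbb R^n$ has dimension at most $n$. Projections do not increase dimension.
- A semialgebraic family of nonempty sets has a semialgebraic choice function.
- A semialgebraic function on an interval is differentiable at all but finitely many points.

**Theorem 2.1** ([1, Theorem 14.16]). *For every $k$ there is a polynomial $p$ with the following property. Every prenex formula of length $s$ with at most $k$ quantifier blocks is equivalent to a quantifier-free formula whose polynomials have integer coefficients, degree less than $2^{p(s)}$, and norm less than $2^{2^{p(s)}}$.*

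A power of two $N\geq 2$ is *large for* a formula $\psi$ if $\psi$ has a quantifier-free equivalent whose integer polynomials have degree less than $N$ and norm less than $2^N$. For a bounded number of blocks we may thus take $\log N$ polynomial in the length of $\psi$. The power $t^N$ is then computed by polynomially many squarings. We never compute the quantifier-free equivalent itself.

### 2.2 Exotic quantifiers

The formula $\mathsf H\varepsilon\,\psi$ means $\exists\delta>0\;\forall\varepsilon\in(0,\delta)\;\psi$. For $\vec\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$ we abbreviate $\mathsf H\varepsilon_1\ldots\mathsf H\varepsilon_m$ by $\mathsf H\vec\varepsilon$. The quantifier $\mathsf H$ is monotone and commutes with conjunction. The formula $\exists^*y\,\psi$ states that $\{y\mid\psi\}$ has nonempty interior, and $\forall^*y\,\psi$ states that this set is dense.

***Complexity classes.*** A *prefix* is a word $\omega=Q_1\ldots Q_\ell$ over $\{\exists,\forall,\exists^*,\forall^*,\mathsf H\}$. Following [7], the class $[\omega]$ consists of the languages defined as in (1) with $B\in\mathsf P_{\mathbb R}$. Each $\mathsf H$ binds one variable, and every other letter binds polynomially many. We write $[\omega]^0$ if the machine for $B$ may use only the constants $0$ and $1$. The *Boolean part* of a class $\mathcal C$ is $\mathrm{BP}(\mathcal C)=\{L\cap\{0,1\}^*\mid L\in\mathcal C\}$. Since quantifiers may be vacuous, $[\omega']\subseteq[\omega]$ whenever $\omega'$ is a subsequence of $\omega$.

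Delete from $\omega$ all stars and all occurrences of $\mathsf H$, and merge adjacent equal letters. If the resulting word has length $k\ge1$, then $\omega$ has *type* $\Sigma_k$ or $\Pi_k$, according to whether the word begins with $\exists$ or $\forall$. The standard alternating prefixes of these types define $\Sigma^k_{\mathbb R}$ and $\Pi^k_{\mathbb R}$. The Boolean parts of their constant-free versions are $\Sigma_k\mathbb R$ and $\Pi_k\mathbb R$ [19]. In particular, $\Sigma_1\mathbb R=\exists\mathbb R$ and $\Pi_1\mathbb R=\forall\mathbb R$.

The class $\mathsf P_{\mathbb R}^{\mathsf{NP}_{\mathbb R}[\log]}$ consists of the languages decided in polynomial time with $O(\log n)$ queries to an $\mathsf{NP}_{\mathbb R}$ oracle.

***Encoding computations.*** We use the real Cook–Levin theorem [2, 3] in the following form. Suppose $B\in\mathsf P_{\mathbb R}$ is decided by a machine whose constants other than $0,1$ form the tuple $c$. Then from $1^\ell$ a Turing machine computes, in polynomial time, an integer polynomial $f$ of degree at most four such that
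$$z\in B\iff\exists w\;f(c,z,w)=0\qquad\text{for all }z\in\mathbb R^\ell.$$

### 2.3 Steep tuples

Let $0<\delta<1$. A tuple $\vec\varepsilon\in\mathbb R^m$ is *$(\delta,N)$-steep* if $0<\varepsilon_1\le\delta$ and $0<\varepsilon_{i+1}\le\varepsilon_i^N$ for all $i<m$. The steep tuples form a set with nonempty interior, and "$\mathsf H\vec\varepsilon$ ($\vec\varepsilon$ is $(\delta,N)$-steep)" is true.

For exponent vectors, put $\alpha\prec\beta$ if $\alpha_j<\beta_j$ at the last position $j$ where they differ. The *leading coefficient* of a nonzero polynomial in $\vec\varepsilon$ is the coefficient of its $\prec$-least monomial. The next two lemmas record the standard calculus of infinitesimals.

**Lemma 2.2.** *Let $P\in\mathbb R[\vec\varepsilon]$ be nonzero, with degree less than $N$ and leading coefficient $c$. If $\delta\|P\|<|c|$, then $P$ has the sign of $c$ at every $(\delta,N)$-steep tuple.*

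*Proof.* Let $\alpha\prec\beta$ be exponent vectors of $P$ that last differ at position $j$. If $j=1$, then $\vec\varepsilon^{\,\beta-\alpha}\le\varepsilon_1\le\delta$. Otherwise $\vec\varepsilon^{\,\beta-\alpha}\le\varepsilon_j\,\varepsilon_{j-1}^{-(N-1)}\le\varepsilon_{j-1}\le\delta$. Hence the leading term exceeds the sum of the other terms in absolute value. ∎

Define the curve $\kappa_N(\varepsilon):=(\varepsilon,\varepsilon^N,\dots,\varepsilon^{N^{m-1}})$.

**Lemma 2.3.** *Let $N$ be large for $\psi(a,\vec\varepsilon)$, and fix a value of $a$.*

1. *For all sufficiently small $\delta$, the truth value of $\psi$ at every $(\delta,N)$-steep tuple is that of $\mathsf H\vec\varepsilon\,\psi$. If $a$ is the empty tuple, then $\delta=2^{-N}$ suffices.*
2. *$\mathsf H\vec\varepsilon\,\psi(a,\vec\varepsilon)$ holds if and only if $\mathsf H\varepsilon\,\psi(a,\kappa_N(\varepsilon))$ holds.*
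3. *If $\{\vec\varepsilon\mid\psi(a,\vec\varepsilon)\}$ has empty interior, then $\{\varepsilon\mid\psi(a,\kappa_N(\varepsilon))\}$ is finite.*

*Proof.* Consider the polynomials $P(a,\cdot)$ of the quantifier-free equivalent that are not identically zero. By Lemma 2.2, their signs are constant on the steep tuples when $\delta$ is small. If $a$ is empty, their leading coefficients are nonzero integers, so $\delta=2^{-N}$ suffices. Hence $\psi$ has a constant truth value on the steep tuples. This is the value of $\mathsf H\vec\varepsilon\,\psi$, because steepness holds under $\mathsf H\vec\varepsilon$. This proves (1). Item (2) follows, since $\kappa_N(\varepsilon)$ is steep for $0<\varepsilon\le\delta$.

For (3), note that the truth value of $\psi$ is locally constant wherever none of these polynomials vanishes. The set defined by $\psi$ is therefore covered by their zero sets. Substituting $\kappa_N$ sends distinct monomials of degree less than $N$ to distinct powers of $\varepsilon$. Thus each polynomial stays nonzero and has finitely many roots. ∎

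By (1), $\mathsf H\vec\varepsilon$ commutes with negation. It also follows from (1) that
$$\exists^*y\,\psi(y)\iff\exists y\,\mathsf H\vec\varepsilon\;\psi(y+\vec\varepsilon),\qquad \forall^*y\,\psi(y)\iff\forall y\,\mathsf H\vec\varepsilon\;\psi(y+\vec\varepsilon).\tag{2}$$
Indeed, an interior point of $\{y\mid \psi\}$ witnesses the right side of the first equivalence. Conversely, the right side makes $\psi$ true on a translate of the set of steep tuples, which has nonempty interior. The second equivalence is dual to the first.

## 3 Guarded normal form for exotic formulae

In this section we move all infinitesimals to the front of a formula and confine all other quantifiers to cubes, without adding an alternation.

***Guarded terms.*** *Guarded terms* are given by the grammar
$$V::=P\;\mid\;\max(V,\dots,V)\;\mid\;\min(V,\dots,V)\;\mid\;\max_{y\in I}V\;\mid\;\min_{y\in I}V,$$
where the *leaves* $P$ are integer polynomials written as sums of monomials. Distinct operators bind distinct variables. The *depth* of a term is the nesting depth of its operators, and its *degree* is the largest degree of a leaf.

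Guarded terms are a numerical, alternating version of the loose guarded formulae of [11]. Both $V\ge0$ and $V\le0$ unfold into formulae with non-strict inequalities and compactly guarded quantifiers, and both define closed sets. In fact, by compactness of $I$, every guarded term defines a locally Lipschitz semialgebraic function, and all its extrema are attained.

A term has *type* $\Sigma_k$ if on every branch the operators that bind variables form $k$ consecutive, possibly empty, groups that alternate between $\max$ and $\min$, starting with $\max$. An operator binding $y$ can be moved out of a finite maximum or minimum whose other arguments do not contain $y$. Hence a term of type $\Sigma_k$ can be rewritten in polynomial time as
$$\max_{y_1\in I}\;\min_{y_2\in I}\;\cdots\;T_0,\tag{3}$$
with $k$ alternating operators, where $T_0$ uses only finite maxima and minima.

The goal of this section is the following theorem.

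**Theorem 3.1.** *Let $\omega$ have type $\Sigma_k$, and let $L\in[\omega]$ be defined using the machine constants $c$. From $1^n$ one can compute in polynomial time a guarded term $V(a,\vec\varepsilon)$ of type $\Sigma_k$, with depth and degree bounded independently of $n$, such that for all $x\in\mathbb R^n$ and $a=(c,x)$,*
$$x\in L\;\Rightarrow\;\mathsf H\vec\varepsilon\;V(a,\vec\varepsilon)>0,\qquad x\notin L\;\Rightarrow\;\mathsf H\vec\varepsilon\;V(a,\vec\varepsilon)<0.$$

The obstacle is that $\exists$ and $\mathsf H$ do not commute. For each fixed $y$, the value $\varepsilon^3-(y-\varepsilon)^2$ is negative for small $\varepsilon$. Yet it is always positive at $y=\varepsilon$. The next lemma shows that a spurious witness of this kind in $\mathbb R^d$ cannot serve $d+1$ successive tuples of infinitesimals at once. A number of scales governed by the dimension also appears in the compact approximations of Gabrielov and Vorobjov [10].

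**Lemma 3.2.** *Let $A\subseteq\mathbb R^r\times\mathbb R^m$ be semialgebraic. Assume that every fibre $A_{\vec\varepsilon}=\{y\mid(y,\vec\varepsilon)\in A\}$ is closed, and that $\mathsf H\vec\varepsilon\;(y\notin A_{\vec\varepsilon})$ holds for every $y$. Then every compact semialgebraic set $C\subseteq\mathbb R^r$ of dimension at most $d$ satisfies*
$$\mathsf H\vec\varepsilon_0\ldots\mathsf H\vec\varepsilon_d\quad C\cap A_{\vec\varepsilon_0}\cap\dots\cap A_{\vec\varepsilon_d}=\emptyset.$$

*Proof.* We use induction on $d$. The case $d=-1$ is trivial.

Let $d\geq 0$. Describe $A$ by a quantifier-free formula with real polynomials $P(y,\vec\varepsilon)=\sum_\alpha P_\alpha(y)\vec\varepsilon^{\,\alpha}$ of degree less than $N$. Let $s(y)$ be the vector of the signs of all the coefficients $P_\alpha(y)$. Let $C'$ be the set of points of $C$ at which the restriction of $s$ to $C$ is not locally constant. Then $C'$ is compact and semialgebraic. Every point of $C'$ lies in $\overline S\setminus S$ for one of the finitely many level sets $S$ of $s$ in $C$. Hence $\dim C'\le d-1$.

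We claim that every compact semialgebraic set $K\subseteq C\setminus C'$ satisfies $\mathsf H\vec\varepsilon\;(K\cap A_{\vec\varepsilon}=\emptyset)$. Since $s$ is locally constant on $K$, its level sets in $K$ are compact. On each of them, every $P(y,\cdot)$ either vanishes identically or has a fixed leading monomial. In the latter case the leading coefficient is bounded away from zero, and $\|P(y,\cdot)\|$ is bounded. Thus a single $\delta$ satisfies the hypothesis of Lemma 2.2 for all $y\in K$ and all nonzero $P(y,\cdot)$. For each $y\in K$, the truth value of $y\in A_{\vec\varepsilon}$ is therefore the same at all $(\delta,N)$-steep tuples. By assumption this value is false, which proves the claim.

By the induction hypothesis,
$$\mathsf H\vec\varepsilon_0\ldots\mathsf H\vec\varepsilon_{d-1}\quad C'\cap A_{\vec\varepsilon_0}\cap\dots\cap A_{\vec\varepsilon_{d-1}}=\emptyset.$$
Take any $\vec\varepsilon_0,\dots,\vec\varepsilon_{d-1}$ for which this intersection is empty. The set $K:=C\cap A_{\vec\varepsilon_0}\cap\dots\cap A_{\vec\varepsilon_{d-1}}$ avoids $C'$, and it is compact because the fibres are closed. The claim gives $\mathsf H\vec\varepsilon_d\;(K\cap A_{\vec\varepsilon_d}=\emptyset)$. The lemma follows by monotonicity of $\mathsf H$. ∎

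*Proof of Theorem 3.1.* Start from the definition (1) of $L\cap\mathbb R^n$. If the last letter of $\omega$ other than $\mathsf H$ is existential, replace the matrix by $\exists w\;f=0$ using the Cook–Levin theorem. Otherwise apply that theorem to the complement of $B$ and replace the matrix by $\forall w\;f\ne0$. Then remove the generic quantifiers by (2). We obtain a formula in the free variables $a$ whose prefix still has type $\Sigma_k$. It has a bounded number of quantifiers $\exists$, $\forall$, and $\mathsf H$, each binding a tuple.

Say that $V(z,\vec\varepsilon)$ *represents* $\psi(z)$ if, for every $z$, we have $\mathsf H\vec\varepsilon\;V>0$ when $\psi(z)$ is true and $\mathsf H\vec\varepsilon\;V<0$ when it is false. We construct representing terms by induction.

- The equation $f=0$ is represented by $\varepsilon-f^2$.
- If $V$ represents $\psi$, then $-V$ represents $\neg\psi$. We write $-V$ as a guarded term by negating the leaves and exchanging $\max$ and $\min$.
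- If $V(z,\vec\eta,\vec\varepsilon)$ represents $\psi(z,\vec\eta)$, then the same term represents $\mathsf H\vec\eta\,\psi$, with $(\vec\eta,\vec\varepsilon)$ as its tuple of infinitesimals. Here we use that $\mathsf H\vec\eta$ commutes with negation.
- Suppose that $V(z,y,\vec\varepsilon)$ has degree $D$ and represents $\psi(z,y)$, where $y$ has length $r$. We represent $\exists y\,\psi$ by
$$V'(z,\rho,\vec\varepsilon_0,\dots,\vec\varepsilon_r):=\max_{u\in I}\;\min_{0\le i\le r}\;\rho^D\,V(z,u/\rho,\vec\varepsilon_i),$$
with the infinitesimals $(\rho,\vec\varepsilon_0,\dots,\vec\varepsilon_r)$. The factor $\rho^D$ is placed in the leaves, where it clears the denominators. For $\rho>0$ this does not change the value.
- The case of $\forall$ follows from those of $\exists$ and negation.

We verify the case of $\exists$. Suppose $\psi(z,y)$ holds for some $y$. For all small $\rho>0$ we have $\rho y\in I$, and so $V'\ge\rho^D\min_iV(z,y,\vec\varepsilon_i)$. This is positive under $\mathsf H\vec\varepsilon_0\ldots\mathsf H\vec\varepsilon_r$.

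Suppose instead that $\psi(z,y)$ fails for all $y$, and fix any $\rho>0$. Lemma 3.2 applies to the closed sets $A_{\vec\varepsilon}=\{y\mid V(z,y,\vec\varepsilon)\ge0\}$ and to $C=[-1/\rho,1/\rho]^r$. It shows that, under $\mathsf H\vec\varepsilon_0\ldots\mathsf H\vec\varepsilon_r$, the inner minimum is negative for every $u\in I$. Since the maximum is attained, $V'<0$.

Each step increases the size by a polynomial factor, adds at most two to the depth, and at most doubles the degree. The number of steps is bounded. On every branch, the operators that bind variables follow the standard quantifiers of the prefix. Hence the final term has type $\Sigma_k$. ∎

## 4 Existential description of the values of guarded terms

The direct definition of the value of a guarded term uses alternating quantifiers. We now show that existential quantifiers suffice to define a *finite set containing* the value.

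**Theorem 4.1.** *Fix bounds on depth and degree. From a guarded term $V(b)$ within these bounds one can compute, in polynomial time, arithmetic terms $G(b,v,w)\ge0$ and $R(b)>0$ such that for every $b$:*

1. *the set $\{v\in\mathbb R\mid\exists w\;G(b,v,w)=0\}$ is finite;*
2. *$G(b,V(b),w)=0$ for some $w$ with $\|w\|_\infty<R(b)$.*

The term $G$ expresses first-order optimality conditions for all the operators of $V$. The finiteness argument is the one behind the nonsmooth Sard theorem of Bolte, Daniilidis, Lewis, and Shiota [5] and the conservative fields of Bolte and Pauwels [6]. What we need in addition is a description of polynomial size.

***Generalised gradients.*** Let $W\colon\mathbb R^d\to\mathbb R$ be locally Lipschitz. Its *Clarke gradient* $\partial W(z)$ is the convex hull of all limits $\lim_\nu\nabla W(z_\nu)$, where $z_\nu\to z$ and $W$ is differentiable at each $z_\nu$. We use two facts from [8, Chapter 2].

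- (C1) The set $\{(z,p)\mid p\in\partial W(z)\}$ is closed.
- (C2) If $U$ is differentiable at $z$ and $W-U$ has a local extremum at $z$, then $\nabla U(z)\in\partial W(z)$.

For (C2), recall that $p\in\partial W(z)$ exactly when, for all $h$,
$$p\cdot h\le\limsup_{z'\to z,\;t\downarrow0}\frac{W(z'+th)-W(z')}{t}.$$
This gives the case of a minimum. The case of a maximum follows from $\partial(-W)=-\partial W$.

*Proof of Theorem 4.1.* The polynomial $3t-4t^3$ maps both $[-1,1]$ and $[-\frac12,\frac12]$ onto $[-1,1]$. Substitute it for every bound variable $t$ in the leaves. This preserves the value of $V$ and at most triples the degree. Afterwards, every extremum over a cube $I$ is attained in $\frac12I$, and thus in the interior of $I$.

Let $D$ be the new degree, and let $S$ be the sum of the norms of all first partial derivatives of the leaves. Put
$$R_0(b):=(1+S)\Big(1+\sum_ib_i^2\Big)^D,\qquad R:=R_0+1.$$
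Then $R_0\ge1$, and $R_0$ bounds the absolute values of these derivatives whenever the bound variables lie in $[-1,1]$.

***Construction.*** For a subterm $W$, let $z\in\mathbb R^d$ list the variables bound by the operators above $W$. We define a nonnegative term $G_W(b,z,v,p,w)$, where $p\in\mathbb R^d$. If $W$ is a leaf, let
$$G_W:=(v-W)^2+\|p-\nabla_zW\|_2^2.$$
Otherwise $W(z)$ is the maximum or the minimum of $W_j(z,y)$ over $1\le j\le s$ and $y\in I$, where either $s=1$ or $y$ is empty. In this case let
$$G_W:=\Big(1-\sum_{i=0}^d\lambda_i\Big)^2+\Big\|p-\sum_{i=0}^d\lambda_ip_i\Big\|_2^2+\sum_{i=0}^d\prod_{j=1}^sG_{W_j}\big(b,(z,y_i),v,(p_i,0),w_{ij}\big).$$
Here $w$ collects the fresh variables $\lambda_i,p_i,y_i,w_{ij}$. At the root we have $d=0$, and we set $G:=G_V$. Each level uses polynomially many copies of the terms of the next level. As the depth is bounded, $G$ has polynomial size.

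Fix $b$ from now on.

***Proof of item 2.*** We show the following by induction on $W$. If $z\in I$ and $p\in\partial W(z)$, then $\|p\|_\infty\le R_0$, and $G_W(b,z,W(z),p,w)=0$ for some $w$ with $\|w\|_\infty\le R_0$. At the root, where $z$ and $p$ are empty, this gives item 2.

For a leaf the statement is clear. Otherwise, by Carathéodory's theorem, $p$ is a convex combination $\sum_{i=0}^d\lambda_ip_i$ of limits of gradients of $W$. Fix $i$, and write $p_i=\lim_\nu\nabla W(z_\nu)$ with $z_\nu\to z$. Choose $j_\nu$ and $y^\nu\in\frac12I$ such that $W_{j_\nu}(z_\nu,y^\nu)=W(z_\nu)$. After passing to a subsequence, $j_\nu=j$ is constant and $y^\nu$ converges to some $y_i\in\frac12I$.

The function $(z',y')\mapsto W_j(z',y')-W(z')$ has a local extremum at $(z_\nu,y^\nu)$, because $y^\nu$ is interior to $I$. By (C2),
$$(\nabla W(z_\nu),0)\in\partial W_j(z_\nu,y^\nu).$$
By (C1) and continuity, $(p_i,0)\in\partial W_j(z,y_i)$ and $W_j(z,y_i)=W(z)$. The induction hypothesis gives $\|p_i\|_\infty\le R_0$. It also gives a tuple $w_{ij}$, bounded by $R_0$, that makes the $i$th product vanish. Set $w_{ij'}=0$ for $j'\ne j$. Doing this for every $i$ yields the required $w$, and $\|p\|_\infty\le R_0$ follows by convexity.

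***Proof of item 1.*** Let $\Lambda_W:=\{(z,v,p)\mid\exists w\;G_W(b,z,v,p,w)=0\}$. We show by induction on $W$ that every semialgebraic map $t\mapsto(z(t),v(t),p(t))$ from an interval into $\Lambda_W$ satisfies
$$v'(t)=p(t)\cdot z'(t)\quad\text{for all but finitely many }t.\tag{4}$$

For a leaf this is the chain rule. Otherwise choose the witness $w(t)$ semialgebraically. All summands of $G_W$ are nonnegative, so they all vanish. After removing finitely many points, the interval splits into finitely many subintervals on each of which a fixed factor of each product vanishes. On such a subinterval the induction hypothesis gives, for every $i$ and with finitely many exceptions,
$$v'=p_i\cdot z'+0\cdot y_i'.$$
Multiplying by $\lambda_i$ and summing over $i$ gives (4).

At the root $d=0$, so (4) states that $v'=0$. If $\Lambda_V\subseteq\mathbb R$ contained an interval, the map $v(t)=t$ would contradict this. Being semialgebraic, $\Lambda_V$ is finite. ∎

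## 5 Collapse of the exotic classes

We first combine Theorems 3.1 and 4.1. The outcome is a continuous function of one variable whose sign near zero decides membership, and whose zeros lie in a finite set recognisable in $\mathsf{NP}_{\mathbb R}$. It then remains to find a positive number below all positive elements of that set.

**Lemma 5.1.** *Let $\omega$ have type $\Sigma_k$, and let $L\in[\omega]$ be defined using the constants $c$. For each input length there are continuous semialgebraic functions $T(a,\varepsilon,y_1,\dots,y_k)$, $E(a,\varepsilon,w)$, and $r(a,\varepsilon)$, and a power $\eta(\varepsilon)$ of $\varepsilon$, all computed uniformly in polynomial time by a constant-free BSS machine, with the following properties. Put*
$$F(a,\varepsilon):=\max_{y_1\in I}\min_{y_2\in I}\cdots T,\qquad Z(a):=\{\varepsilon\mid\exists w\;E(a,\varepsilon,w)=0\}.$$

- (a) *Let $a=(c,x)$. If $x\in L$, then $\mathsf H\varepsilon\;F(a,\varepsilon)>0$. If $x\notin L$, then $\mathsf H\varepsilon\;F(a,\varepsilon)<0$.*
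- (b) *For every $a$, the set $Z(a)$ is finite.*
- (c) *If $F(a,\varepsilon)=0$, then $E(a,\varepsilon,w)=0$ for some $w$ with $\|w\|_\infty<r(a,\varepsilon)$.*
- (d) *For every $a$, we have $\mathsf H\varepsilon\,\forall w\;\big(\|w\|_\infty\le r(a,\varepsilon)\to E(a,\varepsilon,w)\ge\eta(\varepsilon)\big)$.*

*Proof.* Take $V(a,\vec\varepsilon)$ from Theorem 3.1, and take $G$ and $R$ from Theorem 4.1 with $b=(a,\vec\varepsilon)$. Append two further infinitesimals $\tau,\eta$ to $\vec\varepsilon$, and consider four formulae in the free variables $a,\vec\varepsilon,\tau,\eta$:
$$\psi_1:\ V>\tau,\qquad \psi_2:\ V<\tau,\qquad \psi_3:\ \exists w\;G(b,\tau,w)=0,$$
$$\psi_4:\ \forall w\,\big(\|w\|_\infty\le R(b)\to G(b,\tau,w)\ge\eta\big).$$
By (3), they have prenex forms of polynomial length with a bounded number of blocks. Choose $N$ large for all four, with $\log N$ polynomial in $n$.

Substitute $(\vec\varepsilon,\tau,\eta):=\kappa_N(\varepsilon)$. With $T_0$ as in (3), define
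$$T:=T_0-\tau,\qquad E:=G(b,\tau,w),\qquad r:=R(b).$$
These functions and $\eta$ are computed in polynomial time by repeated squaring, and $F=V-\tau$.

Under $\mathsf H\vec\varepsilon\,\mathsf H\tau\,\mathsf H\eta$, the formula $\psi_1$ holds if $x\in L$, and $\psi_2$ holds if $x\notin L$. Thus Lemma 2.3(2) gives (a).

For fixed $a$ and $\vec\varepsilon$, only finitely many $\tau$ satisfy $\psi_3$. For fixed $a$, the set defined by $\psi_3$ therefore has empty interior, and Lemma 2.3(3) gives (b). Item (c) is Theorem 4.1(2).

Finally, fix $b$. For all small $\tau>0$ the nonnegative function $G(b,\tau,\cdot)$ has no zero, so its minimum on the compact box $\|w\|_\infty\le R(b)$ is positive. Hence $\mathsf H\vec\varepsilon\,\mathsf H\tau\,\mathsf H\eta\;\psi_4$ holds, and Lemma 2.3(2) gives (d). ∎

### 5.1 Prefixes with at least two blocks

**Theorem 5.2.** *Let $k\ge2$. If $\omega$ has type $\Sigma_k$, then $[\omega]=\Sigma^k_{\mathbb R}$. If $\omega$ has type $\Pi_k$, then $[\omega]=\Pi^k_{\mathbb R}$. The same holds for the constant-free classes.*

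*Proof.* The quantifier $\mathsf H$ is self-dual, and $\exists^*$ is dual to $\forall^*$. By complementation it suffices to treat type $\Sigma_k$.

Let $Q_1\ldots Q_k$ be any word with $Q_i\in\{\exists,\exists^*\}$ for odd $i$ and $Q_i\in\{\forall,\forall^*\}$ for even $i$. We show that $[\omega]\subseteq[Q_1\ldots Q_k]$, using no new constants. Every prefix of type $\Sigma_k$ has such a word as a subsequence. It will follow that all prefixes of type $\Sigma_k$ define the same class.

Let $L\in[\omega]$, apply Lemma 5.1, and fix $a=(c,x)$. We may assume that all the tuples $y_i$ are nonempty. Define
$$\beta:\quad 0<\varepsilon<2\delta\;\wedge\;\|w\|_\infty<r(a,\varepsilon)\;\wedge\;E(a,\varepsilon,w)<\eta(\varepsilon),$$
$$\gamma:\quad y_1\in I\wedge\big(y_2\in I\to(y_3\in I\wedge\cdots\,T(a,\delta,y_1,\dots,y_k)>0)\big).$$
We claim that $x\in L$ if and only if
$$Q_1(\delta,y_1)\;Q_2(\varepsilon,w,y_2)\;Q_3y_3\ldots Q_ky_k\;\big(\delta>0\wedge\neg\beta\wedge\gamma\big).\tag{5}$$
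The matrix of (5) is decidable in polynomial time, so the claim proves the theorem.

Call $\delta>0$ *safe* if no pair $(\varepsilon,w)$ satisfies $\beta$. The pairs satisfying $\beta$ form an open set. Hence $Q_2(\varepsilon,w)\,\neg\beta$ expresses safety for both choices of $Q_2$. A product of two sets is dense exactly when both factors are. Thus (5) is equivalent to
$$Q_1(\delta,y_1)\;\big(\delta\text{ is safe}\;\wedge\;y_1\in I\;\wedge\;\theta(\delta,y_1)\big),\tag{6}$$
where $\theta$ is the formula $T>0$ preceded by $Q_2y_2\ldots Q_ky_k$, with each quantifier relativised to $I$.

Let $U(\delta,y_1):=\min_{y_2\in I}\max_{y_3\in I}\cdots T(a,\delta,y_1,\dots,y_k)$. Then
$$U>0\;\Rightarrow\;\theta\;\Rightarrow\;U\ge0.\tag{7}$$
This follows by induction from the innermost quantifier. For a standard quantifier the step is immediate. For a generic one, note that a continuous function that is positive, or negative, at some point of $I$ has that sign on a nonempty open subset of the interior of $I$.

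***Left-to-right direction.*** Let $x\in L$. By (a) and (d) there is $\delta_0>0$ such that every $\delta\in(0,\delta_0)$ is safe and satisfies $F(a,\delta)>0$. The set of pairs $(\delta,y_1)$ with $0<\delta<\delta_0$, $y_1$ interior to $I$, and $U(\delta,y_1)>0$ is therefore nonempty and open. By (7), all its points satisfy the matrix of (6). Hence (6) holds for both choices of $Q_1$.

***Right-to-left direction.*** If (6) holds, then by (7) some safe $\delta$ satisfies $F(a,\delta)\ge0$. By (c) and safety, $F(a,\cdot)$ has no zero in $(0,2\delta)$. Being continuous, it is positive on this whole interval. By (a), $x\in L$. ∎

### 5.2 Prefixes with one block

With only one block there is no universal quantifier to check that $\delta$ is safe. Instead we count the orders of magnitude that occur in $Z(a)$. Our bound on their number uses a dimension argument in the style of Koiran's witness sequences [15]. Using a count to replace a universal test is the census technique of discrete complexity theory [14].

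**Theorem 5.3.** *If $\omega$ has type $\Sigma_1$, then*
$$[\omega]\subseteq[\mathsf H\exists^*]=[\mathsf H\exists]\subseteq\mathsf P_{\mathbb R}^{\mathsf{NP}_{\mathbb R}[\log]}.$$
*The first inclusion is an equality if some $\mathsf H$ in $\omega$ precedes an existential letter. The dual statements hold for type $\Pi_1$.*

*Proof.* Let $L\in[\omega]$ and apply Lemma 5.1 with $k=1$. By (a),
$$x\in L\iff\mathsf H\varepsilon\,\exists y\;\big(y\in I\wedge T(a,\varepsilon,y)>0\big).$$
By continuity, $\exists$ may be replaced by $\exists^*$ here. So $[\omega]$ is contained in both $[\mathsf H\exists]$ and $[\mathsf H\exists^*]$. Taking these two prefixes for $\omega$ shows that their classes coincide. Equality with $[\omega]$ follows whenever one of them is a subsequence of $\omega$.

It remains to decide $L$ with few queries. Let $\ell=n+|c|$ be the length of $a$, and define
$$Y:=\{(t_1,\dots,t_{\ell+1})\mid\exists a\in\mathbb R^\ell:\ t_1,\dots,t_{\ell+1}\in Z(a)\}.$$
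By (b), $Y$ is a projection of a set with finite fibres over $\mathbb R^\ell$. Hence $\dim Y\le\ell$, and $Y$ has empty interior in $\mathbb R^{\ell+1}$.

The set $Y$ is defined by an existential formula of polynomial length with integer coefficients, in which the powers inside $E$ are expressed by auxiliary variables. Choose $M$ large for this formula, with $\log M$ polynomial in $n$. By Lemma 2.3(1), $Y$ contains either all $(2^{-M},M)$-steep tuples or none. Since its interior is empty, it contains none.

Now fix $a=(c,x)$ and put $t_0:=\frac12$. A *chain of length $j$* is a sequence $t_1,\dots,t_j\in Z(a)$ with $0<t_i\le t_{i-1}^M$ for $1\le i\le j$. A chain of length $\ell+1$ would be a steep tuple in $Y$, so there is none. The following two questions about $(x,j)$, where $0\le j\le\ell$, are in $\mathsf{NP}_{\mathbb R}$:

- (i) Is there a chain of length $j$?
- (ii) Is there a chain of length $j$ and a point $y\in I$ with $T(a,t_j^M,y)>0$?

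Initial segments of chains are chains. Binary search with $O(\log n)$ queries (i) therefore finds the maximum length $j$ of a chain.

Consider any chain of this length. It cannot be extended, so $Z(a)\cap(0,t_j^M]=\emptyset$. By (c), the continuous function $F(a,\cdot)$ has no zero in $(0,t_j^M]$. By (a), $F(a,t_j^M)>0$ if and only if $x\in L$. Thus one query (ii) decides whether $x\in L$. ∎

A prefix consisting only of the letter $\mathsf H$ is a subsequence of a prefix of type $\Sigma_1$, so the upper bound covers such prefixes too.

### 5.3 Boolean inputs

**Theorem 5.4.** *Let $k\ge1$. If $\omega$ has type $\Sigma_k$, then $\mathrm{BP}([\omega]^0)=\Sigma_k\mathbb R$. If $\omega$ has type $\Pi_k$, then $\mathrm{BP}([\omega]^0)=\Pi_k\mathbb R$.*

*Proof.* By Theorem 5.2 and duality, only type $\Sigma_1$ remains. Let $L\in[\omega]^0$ and $x\in\{0,1\}^n$. The condition $F(x,\varepsilon)>0$ is expressed by an existential formula of polynomial length with integer coefficients, whose only free variable is $\varepsilon$. Choose $M$ large for it, with $\log M$ polynomial in $n$. By Lemma 2.3(1) and Lemma 5.1(a),
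$$x\in L\iff\exists y\;\big(y\in I\wedge T(x,2^{-M},y)>0\big).$$
The matrix is decidable in polynomial time without constants, and $\exists$ may again be replaced by $\exists^*$. Every prefix of type $\Sigma_1$ contains one of these two letters. Hence all such prefixes have the same constant-free Boolean part, namely $\exists\mathbb R$. ∎

## 6 Topological decision problems

As in [7], a semialgebraic set is given as the set of points accepted by an algebraic circuit. Circuits have real constants, arithmetic gates, and sign tests. We let division by zero return zero.

**Theorem 6.1.** *Deciding whether a given semialgebraic set is closed is $[\mathsf H\forall]$-complete under polynomial-time many-one reductions. The same holds for being open, compact, or locally closed. All four problems are polynomial-time Turing equivalent to 4-FEAS. For circuits whose only constants are $0$ and $1$, they are $\forall\mathbb R$-complete.*

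*Proof.* ***Membership.*** A set $S$ fails to be closed exactly when
$$\exists x\,\mathsf H\varepsilon\,\exists y\;\big(y\in S\wedge x\notin S\wedge\|x-y\|_\infty<\varepsilon\big).$$
For openness, apply this to the complement of $S$. For compactness, add the disjunct $y\in S\wedge\varepsilon\|y\|_\infty>1$ to the matrix.

A set is locally closed if and only if $\overline S\setminus S$ is closed. This fails exactly when
$$\exists x\,\mathsf H\varepsilon\,\exists y\,\mathsf H\eta\,\exists z\;\big(x\in S\wedge y\notin S\wedge z\in S\wedge\|x-y\|_\infty<\varepsilon\wedge\|y-z\|_\infty<\eta\big).$$
All these prefixes have type $\Sigma_1$. Theorems 5.3 and 5.4 now give the upper bounds.

***Hardness.*** Let $L\in[\mathsf H\exists]$ and apply Lemma 5.1. Map the input $x$ to a circuit for
$$S:=\{(\varepsilon,y)\mid0<\varepsilon\le1,\ y\in I,\ T(a,\varepsilon,y)\ge0\}.$$
If $x\notin L$, then by (a) the set $S$ is a closed subset of $[\varepsilon_0,1]\times I$ for some $\varepsilon_0>0$, and hence compact. If $x\in L$, then $S$ has points with arbitrarily small $\varepsilon$. Since $I$ is compact, $S$ then has a limit point with $\varepsilon=0$, so it is not closed. This reduces the complement of $L$ to closedness and to compactness. Complementing $S$ handles openness.

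For local closedness, let $\mathbb R^d$ be the ambient space of $S$, and put $S':=(S\times(0,1])\cup(\mathbb R^d\times\{0\})$. Then $\overline{S'}\setminus S'=(\overline S\setminus S)\times(0,1]$. This set is closed if and only if it is empty, that is, if and only if $S$ is closed.

Since $\mathsf{coNP}_{\mathbb R}\subseteq[\mathsf H\forall]$, hardness and Theorem 5.3 give the Turing equivalence with 4-FEAS. If $L$ is constant-free and $x$ is Boolean, then the circuits above are constant-free and are produced by a polynomial-time Turing machine. This gives $\forall\mathbb R$-hardness. ∎

By Theorem 5.3, every other problem that is complete for $[\mathsf H\exists]$ or $[\mathsf H\forall]$ is also Turing equivalent to 4-FEAS. Boundedness of a semialgebraic set is one example [7]. At the second level we obtain many-one completeness for a standard class. The Boolean counterpart of the next result follows from [12, 19].

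**Corollary 6.2.** *Deciding whether $S\subseteq\overline{S'}$, for given semialgebraic sets $S$ and $S'$, is $\Pi^2_{\mathbb R}$-complete.*

*Proof.* Membership is immediate from the definition of closure. By Theorem 5.2, every $L\in\Pi^2_{\mathbb R}$ has a definition $\forall^*y\,\exists z\;(x,y,z)\in B$ with $B\in\mathsf P_{\mathbb R}$. Given $x$, let $S$ consist of all points $(y,0,0)$, and let
$$S':=\{(y,u,t)\mid t>0,\ (x,y,u/t)\in B\}.$$
For any witness $z$, the pair $(u,t)=(tz,t)$ can be made arbitrarily small. Thus $(y,0,0)\in\overline{S'}$ if and only if $y$ lies in the closure of $\{y'\mid\exists z\;(x,y',z)\in B\}$. Hence $S\subseteq\overline{S'}$ if and only if $x\in L$. ∎

Define the *closure* of a language $L$ by taking the closure of $L\cap\mathbb R^n$ for each $n$. It is given by $\mathsf H\varepsilon\,\exists y\,(y\in L\wedge\|x-y\|_\infty<\varepsilon)$. Theorems 5.2 and 5.3 therefore yield the following.

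**Corollary 6.3.** *For $k\ge2$, the closure of a language in $\Sigma^k_{\mathbb R}$ is again in $\Sigma^k_{\mathbb R}$. The closure of a language in $\mathsf{NP}_{\mathbb R}$ is in $\mathsf P_{\mathbb R}^{\mathsf{NP}_{\mathbb R}[\log]}$.*

## 7 Concluding remarks

We have shown that, from the second level on, the class of an exotic prefix depends only on its pattern of alternations. At the first level, exotic quantifiers add at most the power of logarithmically many queries to $\mathsf{NP}_{\mathbb R}$, and on Boolean inputs they add nothing. Compact guards enter the proof twice. They provide the closed sets needed in Lemma 3.2, and they ensure that the extrema in Theorem 4.1 are attained.

We conclude with some problems that remain open.

- Is $[\mathsf H\exists]=\mathsf{NP}_{\mathbb R}$? In the proof of Theorem 5.3, the only information that an existential machine lacks is the maximum length of a chain.
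- Is $[\exists^*]=\mathsf{NP}_{\mathbb R}$? The two quantifiers become interchangeable when preceded by $\mathsf H$, and also on Boolean inputs.
- Our translations run in polynomial time for each fixed prefix, but the exponent grows with the prefix. Can $\mathsf H$ be eliminated efficiently from prefixes $\exists\mathsf H\exists\mathsf H\cdots\exists$ whose length is part of the input?
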